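\documentclass[a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\allowdisplaybreaks

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Existence of vector-valued hyperfunctions]{Existence of vector-valued
hyperfunctions and its dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
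We determine the locally complete locally convex Hausdorff spaces $E$ for which there is a
flabby sheaf of $E$-valued hyperfunctions on $\R^{d}$. Such a sheaf exists if and only if the
$E$-valued Poisson equation is always solvable on two domains, the unit ball of $\R^{d+1}$ and
$\R^{d+1}$ itself. Neither domain can be omitted, and for every $d$ there is a quasi-complete
space which admits hyperfunctions in $d$ but not in $d+1$ variables. For spaces with a
fundamental bounded resolution the answer is the same in all dimensions. This extends the
characterisation which Doma\'nski and Langenbruch obtained for ultrabornological PLS-spaces.
\end{abstract}

\maketitle

\section{Introduction}
Hyperfunctions with values in a locally convex space allow one to treat the abstract Cauchy
problem and convolution equations without assumptions on growth or regularity, see
\={O}uchi \cite{Ouchi}, Komatsu \cite{Komatsu}, Doma\'nski and Langenbruch \cite{DL2},
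Langenbruch \cite{Langenbruch} and Kruse \cite{K1,K3}. Their decisive property is flabbiness:
a hyperfunction can be extended across any boundary and cut at any point. For example, the
decomposition and convolution formulas for Kruse's asymptotic Fourier and Laplace transforms
rest on it \cite[Proposition 5.5, Corollary 5.10]{K1}.

Unlike distributions, hyperfunctions carry no natural Hausdorff topology, so that vector-valued
hyperfunctions cannot be defined by a tensor product. One has to ask instead whether a sheaf with
the expected properties exists. Following Doma\'nski and Langenbruch \cite{DL}, we say that
\emph{$E$ admits hyperfunctions on $\R^{d}$} if there is a sheaf $\mathcal{F}$ of vector spaces
on $\R^{d}$ such that:
\begin{enumerate}
\item[(I)] $\mathcal{F}$ is flabby.
\item[(II)] For compact $K\subset\R^{d}$ the space of global sections supported in $K$ is
isomorphic to $L(\A(K),E)$, where $\A(K)$ is the space of real analytic germs on $K$, and these
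isomorphisms commute with the inclusions induced by $K\subset K'$.
\end{enumerate}
Kruse's requirement that a Laplace transform should apply to a wide class of spaces $E$
\cite[condition (IV)]{K1} thus leads to a more basic question: which spaces admit
hyperfunctions at all?

The first answer is due to Ion and Kawai \cite{IK}, who showed that Fr\'echet spaces do.
Doma\'nski and Langenbruch went beyond the metrisable case. They call $E$
\emph{$n$-admissible} if
\[
\Delta\colon\Cinf(\Omega,E)\to\Cinf(\Omega,E)
\]
is surjective for every open $\Omega\subset\R^{n}$, and they proved that a complete
$(d+1)$-admissible space admits hyperfunctions on $\R^{d}$ \cite[Theorem 6.9]{DL}. They also
found necessary conditions, which exclude the spaces of real analytic functions and of
distributions with compact support. For ultrabornological PLS-spaces their conditions meet: such
a space admits hyperfunctions if and only if it has the property $(PA)$
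\cite[Theorem 8.9]{DL}, a property in which $d$ does not occur. Kruse obtained the counterparts
for Fourier hyperfunctions in one variable \cite{K2}. The study of the vector-valued equations
themselves goes back to Vogt \cite{Vogt}, who characterised the surjectivity of $\dbar$ for
spaces with a fundamental sequence of bounded sets by his condition $(A)$. To our knowledge, the
literature contains no necessary and sufficient condition for general $E$, and it leaves open
whether the answer can depend on $d$.

We settle both points. For every locally complete space $E$ and every $d\in\N$ we prove
(Theorem \ref{thm:main}):
\begin{center}
\emph{$E$ admits hyperfunctions on $\R^{d}$ if and only if $\Delta$ is surjective on
$\Cinf(\Omega,E)$\\ for $\Omega=\R^{d+1}$ and for the open unit ball $\Omega$ of $\R^{d+1}$.}
\end{center}
For $d=1$ this is equivalent to $2$-admissibility, so the sufficient condition of Doma\'nski and
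Langenbruch is necessary for arbitrary $E$ (Corollary \ref{cor:one}). The dependence on $d$ is
real: for every $d$ there is a quasi-complete space which admits hyperfunctions on $\R^{d}$ but
not on $\R^{d+1}$ (Corollary \ref{cor:hierarchy}). It disappears for spaces with a fundamental
bounded resolution, a class which contains all PLS-spaces and all regular LF-spaces
(Theorem \ref{thm:collapse}).

The proof is based on counting coefficients. An analytic functional in $d$ variables has about
$n^{d}$ moments of order at most $n$, and a harmonic function in $d+1$ variables has about as
many coefficients of order at most $n$. Solvability on the ball and on the whole space amounts to
Mittag-Leffler conditions of finite and of infinite type for sequences with this number of terms.
We show that near any compact set all but an arbitrarily small proportion of the moments are
governed by the condition of finite type. The remaining ones are few enough to be handled by the
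condition of infinite type. Conversely, we encode the two conditions in hyperfunctions whose
supports shrink to a Cantor set and to a point, respectively.

In Section \ref{sect:prelim} we introduce the two conditions and relate them to the Poisson
equation. Section \ref{sect:series} contains the main estimate, which uses Zakharyuta's method of
Chebyshev constants \cite{Zakharyuta}. In Section \ref{sect:sheaf} we construct the sheaf by
Martineau's duality method \cite{Martineau}. In Section \ref{sect:necessity} we prove necessity,
with the help of a Cantor set of the kind introduced by Goncharov \cite{Goncharov}. The
characterisation is stated in Section \ref{sect:main}. Section \ref{sect:dimension} gives the
examples, and Section \ref{sect:resolution} treats spaces with a fundamental bounded resolution.

\section{Notation and Preliminaries}\label{sect:prelim}
Throughout, $d\in\N$ and $E$ is a locally complete locally convex Hausdorff space over $\C$
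($\C$-lcHs). Thus every bounded set is contained in a Banach disk $B$, whose associated Banach
space we denote by $E_{B}$. Sequentially complete spaces are locally complete. An $E$-valued
function is smooth if and only if it is weakly smooth (see \cite{BFJ}). On each compact set it is
then a continuous function into some $E_{B}$, so the integrals below exist as Bochner integrals.
For standard facts on locally convex spaces we refer to \cite{MV,Schaefer}.

\begin{defn}
A \emph{filtration} of a vector space $Y$ is a decreasing sequence $(Y_{k})_{k\in\N}$ of linear
subspaces. It is a basis of zero neighbourhoods of a group topology on $Y$, which need not be
Hausdorff. We call the filtration \emph{summable} if $\sum_{l}x_{l}$ converges for every null
sequence $(x_{l})$ in this topology. Any limit of the series is called a \emph{sum}.
\end{defn}

Summability depends only on the topology. Hence we may pass to subsequences of $(Y_{k})$ and
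allow a real parameter in place of $k$. By grouping consecutive terms, it suffices to consider
sequences with $x_{l}\in Y_{l}$. For these, $y$ is a sum if and only if
\begin{equation}\label{eq:sum}
y-\sum_{l<k}x_{l}\in Y_{k}\quad\text{for all }k\in\N .
\end{equation}
So summability means $\operatorname{Proj}^{1}Y_{k}=0$ in the sense of Palamodov (see
\cite{Wengenroth}).

\begin{defn}
An \emph{exponent family} is a countable family $\alpha=(\alpha_{j})_{j\in J}$ of positive
numbers such that $N_{\alpha}(t):=\#\{j\;|\;\alpha_{j}\leq t\}$ is finite for all $t>0$. For
$t\in\R$ we set
\[
\lambda_{t}(\alpha,E):=\{x\in E^{J}\;|\;\{e^{t\alpha_{j}}x_{j}\;|\;j\in J\}\text{ is bounded}\}.
\]
For $r\in\{0,\infty\}$ we say that $E$ has $(ML_{r}(\alpha))$ if the filtration
$(\lambda_{t}(\alpha,E))_{t\uparrow r}$ of $E^{J}$ is summable. If $\alpha=(j^{1/s})_{j\in\N}$
with $s>0$, we write $(ML_{r}^{s})$.
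\end{defn}

\begin{lem}\label{lem:count}
Let $\alpha$ be an exponent family, $r\in\{0,\infty\}$ and $s>0$.
\begin{enumerate}
\item[a)] If $N_{\alpha}(t)\leq Ct^{s}$ for all $t>0$, then $(ML_{r}^{s})$ implies
$(ML_{r}(\alpha))$. If, in addition, $N_{\alpha}(t)\geq ct^{s}$ for some $c>0$ and all large $t$,
then the two conditions are equivalent.
\item[b)] Every product of Banach spaces has $(ML_{r}(\alpha))$.
\end{enumerate}
\end{lem}
\begin{proof}
a) We may assume that $J=\N$ and that $\alpha$ is increasing. Then $j\leq C\alpha_{j}^{s}$. The
map $\iota(j):=j+\lceil\alpha_{j}^{s}\rceil$ is injective, and $\iota(j)^{1/s}/\alpha_{j}$ lies
between two positive constants. Therefore extension by zero and restriction along $\iota$ are
continuous for the two filtrations, which gives the first claim. Under the additional hypothesis
$j^{1/s}/\alpha_{j}$ lies between two positive constants, so the two topologies coincide.

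b) Let $E$ be a Banach space, $t_{l}\uparrow r$ strictly and
$x_{l}\in\lambda_{t_{l+1}}(\alpha,E)$. After replacing finitely many coordinates of $x_{l}$ by
zero we get $x_{l}'$ with $\sup_{j}e^{t_{l}\alpha_{j}}\|x_{l,j}'\|\leq2^{-l}$. The coordinatewise
sum of the $x_{l}'$ is a sum of $(x_{l})$. By \eqref{eq:sum} the property passes to products.
\end{proof}

The next lemma is the way in which we use the condition of infinite type. It is a version of
Vogt's condition $(A)$ for sequences in place of bounded sets.

\begin{lem}\label{lem:rows}
Let $E$ have $(ML_{\infty}^{s})$. Let $J$ be the disjoint union of sets $J_{l}$, $l\in\N$, and
let $\alpha^{l}=(\alpha_{j})_{j\in J_{l}}$ be exponent families with
$N_{\alpha^{l}}(t)\leq\delta_{l}t^{s}$ for all $t>0$, where $\sum_{l}\delta_{l}<\infty$. Let
$\xi\in E^{J}$ satisfy $\xi_{\mid J_{l}}\in\lambda_{-\eta_{l}}(\alpha^{l},E)$ with
$0\leq\eta_{l}\to0$. Then there are a Banach disk $D$, a null sequence $(\theta_{l})$ and a
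decomposition $\xi=a+b$ such that for all $l$
\[
a_{j}\in2^{-l}e^{\theta_{l}\alpha_{j}}D\quad(j\in J_{l})
\qquad\text{and}\qquad
b_{\mid J_{l}}\in\bigcap_{t>0}\lambda_{t}(\alpha^{l},E).
\]
\end{lem}
\begin{proof}
Choose $0<\sigma_{l}\to0$ with $\sum_{l}\delta_{l}\sigma_{l}^{-s}<\infty$ and set
$\widetilde{\alpha}_{j}:=\sigma_{l}\alpha_{j}$ for $j\in J_{l}$. Then
$N_{\widetilde{\alpha}}(t)\leq t^{s}\sum_{l}\delta_{l}\sigma_{l}^{-s}$, so $E$ has
$(ML_{\infty}(\widetilde{\alpha}))$ by Lemma \ref{lem:count}. Put
$\theta_{l}':=\eta_{l}+\sqrt{\sigma_{l}}$, and let $x_{l,j}:=e^{-\theta_{l}'\alpha_{j}}\xi_{j}$
for $j\in J_{l}$ and $x_{l,j}:=0$ otherwise. Since
$x_{l}\in\lambda_{1/\sqrt{\sigma_{l}}}(\widetilde{\alpha},E)$, the sequence $(x_{l})$ has a sum
$y$. The coordinates of $y$ form a bounded set and thus lie in a Banach disk $D$.

For $j\in J_{l}$ set $a_{j}:=e^{\theta_{l}'\alpha_{j}}y_{j}$ and $b_{j}:=\xi_{j}-a_{j}$. For every
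$n\geq l$ we have $b_{j}=-e^{\theta_{l}'\alpha_{j}}(y-\sum_{k\leq n}x_{k})_{j}$, which gives the
claim on $b$. With $\theta_{l}:=\theta_{l}'+1/l$ the claim on $a_{j}$ holds for all but finitely
many $j\in J_{l}$. For the exceptional $j$ we replace $(a_{j},b_{j})$ by $(0,\xi_{j})$.
\end{proof}

\begin{cor}\label{cor:lower}
If $0<s<s'$, then $(ML_{\infty}^{s'})$ implies $(ML_{\infty}^{s})$ and $(ML_{0}^{s})$.
\end{cor}
\begin{proof}
The first implication is contained in Lemma \ref{lem:count}. Let $\alpha_{j}:=j^{1/s}$ and
$x_{l}\in\lambda_{-1/l}(\alpha,E)$. Choose $j_{l}$ so large that
$\#\{j\geq j_{l}\;|\;\alpha_{j}\leq t\}\leq2^{-l}t^{s'}$ for all $t>0$, and apply Lemma
\ref{lem:rows} with $J_{l}:=\{l\}\times\{j\;|\;j\geq j_{l}\}$. We obtain $x_{l}=a_{l}+b_{l}$ with
$a_{l,j}\in2^{-l}e^{\theta_{l}\alpha_{j}}D$ and $b_{l}\in\bigcap_{t}\lambda_{t}(\alpha,E)$, where
the coordinates with $j<j_{l}$ are put into $b_{l}$. The series $\sum_{l}a_{l}$ converges
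coordinatewise in $E_{D}$ to a sum of $(x_{l})$.
\end{proof}

Next, we recall the classical Mittag-Leffler argument.

\begin{lem}\label{lem:ML}
Let $P(\partial)$ be $\Delta$ on $\R^{n}$ or $\dbar$ on $\C$. Let an open set $\Omega$ be the
union of non-empty connected open sets $\Omega_{k}\Subset\Omega_{k+1}$. Let $Y_{k}$ be the kernel
of $P(\partial)$ on $\Cinf(\Omega_{k},E)$, regarded as a subspace of $Y_{1}$. Then $P(\partial)$
is surjective on $\Cinf(\Omega,E)$ if and only if $(Y_{k})$ is summable.
\end{lem}
\begin{proof}
Let $(Y_{k})$ be summable and $f\in\Cinf(\Omega,E)$. Convolving a cut-off of $f$ with a
fundamental solution, we find $u_{k}\in\Cinf(\Omega,E)$ with $P(\partial)u_{k}=f$ on
$\Omega_{k}$. Let $y$ be a sum of $x_{l}:=u_{l+1}-u_{l}\in Y_{l}$ and
$h_{k}:=y-\sum_{l<k}x_{l}\in Y_{k}$. Then $u_{k}+h_{k}=u_{k+1}+h_{k+1}$ on $\Omega_{k}$, and
these functions define a solution on $\Omega$.

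Conversely, let $x_{l}\in Y_{l+1}$ and choose $\chi_{l}\in\Cinf_{c}(\Omega_{l+1})$ with
$\chi_{l}=1$ on $\Omega_{l}$. The series $f:=\sum_{l}P(\partial)(\chi_{l}x_{l})$ is locally
finite. If $P(\partial)u=f$, then $u-\sum_{l<k}\chi_{l}x_{l}\in Y_{k}$ for all $k$, so
$u_{\mid\Omega_{1}}$ is a sum of $(x_{l})$.
\end{proof}

\begin{prop}\label{prop:poisson}
The operator $\Delta$ is surjective on $\Cinf(\R^{d+1},E)$ if and only if $E$ has
$(ML_{\infty}^{d})$. It is surjective on $\Cinf(\Omega,E)$ for the open unit ball $\Omega$ of
$\R^{d+1}$ if and only if $E$ has $(ML_{0}^{d})$. For $d=1$ the same holds with $\dbar$ in place
of $\Delta$.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:ML} to concentric balls. Let $(h_{j})$ be a basis of the harmonic
polynomials which consists of homogeneous polynomials and is orthonormal on the unit sphere. Put
$\alpha_{j}:=1+\deg h_{j}$. The number $N_{\alpha}(t)$ is of the order $t^{d}$, and the maximum
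of $|h_{j}|$ on the sphere grows at most polynomially in $\alpha_{j}$. Hence an $E$-valued
harmonic function on the ball of radius $e^{t}$ has coefficients in $\lambda_{t'}(\alpha,E)$ for
all $t'<t$, and every element of $\lambda_{t}(\alpha,E)$ defines such a function. The claim
follows from Lemma \ref{lem:count} a). For $\dbar$ we use Taylor series.
\end{proof}

We turn to analytic functionals. Let $\Pol$ be the space of polynomials on $\C^{d}$ and
$\Pol_{n}$ the subspace of those of degree at most $n$. For compact $K\subset\C^{d}$ and
$\eps\geq0$ we set $K^{\eps}:=\{z\;|\;\operatorname{dist}(z,K)\leq\eps\}$. We write
$\|\cdot\|_{K}$ for the supremum on $K$ and $\|\cdot\|_{K}^{\ast}$ for the dual norm, which may be
infinite, of a linear functional on $\Pol$. We define
\begin{gather*}
Y_{\eps}(K,E):=\{u\colon\Pol\to E\text{ linear}\;|\;
u(\{p\;|\;\|p\|_{K^{\eps}}\leq1\})\text{ is bounded}\},\\
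\A'(K,E):=\bigcap_{\eps>0}Y_{\eps}(K,E).
\end{gather*}
Both spaces are $\{0\}$ for $K=\emptyset$. We need the Bernstein--Walsh form of the Oka--Weil
theorem (cf.\ \cite{Siciak}).

\begin{thm}\label{thm:BW}
Let $K\subset\C^{d}$ be compact and polynomially convex and $\eps>0$. There are $0<\eps'<\eps$
and $c,C>0$ such that for every holomorphic function $f$ with $|f|\leq1$ on the interior of
$K^{\eps}$ and every $n\in\N$ there is $q\in\Pol_{n}$ with $\|f-q\|_{K^{\eps'}}\leq Ce^{-cn}$.
\end{thm}

To see that the constants do not depend on $f$, choose a polynomial polyhedron
$\{z\;|\;|Q_{\nu}(z)|<1,\;\nu\leq N\}$ between $K$ and $K^{\eps}$, with multiples of the
coordinates among the $Q_{\nu}$. On it $f=F(Q_{1},\dots,Q_{N})$ with $F$ holomorphic on the unit
polydisc, by Oka's extension theorem (see \cite{Hormander}). The open mapping theorem provides
uniform bounds for $F$ on a smaller polydisc, and one truncates the Taylor series of $F$.

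Theorem \ref{thm:BW} has two consequences. First, with the same constants,
\begin{equation}\label{eq:decay}
\|\mu\|_{K^{\eps}}^{\ast}\leq Ce^{-cn}\|\mu\|_{K^{\eps'}}^{\ast}
\quad\text{for every functional $\mu$ which vanishes on $\Pol_{n}$.}
\end{equation}
Second, compact subsets of $\R^{d}$ are polynomially convex, so that restriction to $\Pol$
identifies $L(\A(K),E)$ with $\A'(K,E)$ for compact $K\subset\R^{d}$. We make this identification
from now on.

\section{Series of analytic functionals}\label{sect:series}
In this section we show that the filtration $(Y_{\eps}(K,E))_{\eps\downarrow0}$ is summable if
$E$ has $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$. We begin with two lemmas on scalar polynomials.
In both, $K\subset\C^{d}$ is a compact set which contains a closed polydisc of radius $1$, and we
abbreviate $\|\cdot\|_{\eps}:=\|\cdot\|_{K^{\eps}}$ for $\eps\geq0$.

We order $\N_{0}^{d}$ by length, and lexicographically for equal length. The logarithmic
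Chebyshev constants are
\[
\tau_{\eps}(\beta):=\log\min\Bigl\{\bigl\|z^{\beta}+\sum_{\gamma\prec\beta}c_{\gamma}z^{\gamma}
\bigr\|_{\eps}\;\Big|\;c_{\gamma}\in\C\Bigr\}.
\]
They are subadditive in $\beta$ because the order is compatible with addition. Further,
$\tau_{\eps}(\beta)\downarrow\tau_{0}(\beta)$ as $\eps\downarrow0$, and there is $\Lambda>0$ with
$0\leq\tau_{\eps}(\beta)\leq\Lambda|\beta|$ for $0\leq\eps\leq1$. The lower bound is Cauchy's
inequality on the polydisc. The first lemma expresses the continuity of the transfinite diameter
from above. We include a proof, which follows Zakharyuta's argument \cite{Zakharyuta}.

\begin{lem}\label{lem:cheb}
Let $\eta>0$. If $\eps>0$ is sufficiently small, then
$\sum_{|\beta|\leq n}(\tau_{\eps}(\beta)-\tau_{0}(\beta))\leq\eta n^{d+1}$ for all large $n$.
\end{lem}
\begin{proof}
Let $\rho>0$. We claim that there are $0<\eps\leq1$ and $n_{0}$ such that
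$\tau_{\eps}(\beta)-\tau_{0}(\beta)\leq\rho|\beta|$ whenever $|\beta|\geq n_{0}$ and
$\min_{\nu}\beta_{\nu}\geq\rho|\beta|$. Otherwise the inequality fails for some $\eps_{k}\to0$
and some such $\beta^{k}$ with $|\beta^{k}|\to\infty$. We may assume that
$\beta^{k}/|\beta^{k}|\to\theta\in[\rho,1]^{d}$ and $\tau_{0}(\beta^{k})/|\beta^{k}|\to\ell$.
Fix $i$ and let $q_{k}$ be the largest integer with $\beta^{k}-q_{k}\beta^{i}\in\N_{0}^{d}$. Then
$q_{k}|\beta^{i}|/|\beta^{k}|$ tends to $c_{i}:=\min_{\nu}\theta_{\nu}|\beta^{i}|/\beta^{i}_{\nu}$,
and
\[
\tau_{\eps_{k}}(\beta^{k})\leq q_{k}\tau_{\eps_{k}}(\beta^{i})
+\Lambda(|\beta^{k}|-q_{k}|\beta^{i}|).
\]
Dividing by $|\beta^{k}|$ and letting $k\to\infty$, we get
$\ell+\rho\leq c_{i}\tau_{0}(\beta^{i})/|\beta^{i}|+\Lambda(1-c_{i})$. Since $c_{i}\to1$, the
right-hand side tends to $\ell$ as $i\to\infty$. This contradiction proves the claim.

At most $d(\rho n+1)(n+1)^{d-1}+(n_{0}+1)^{d}$ indices with $|\beta|\leq n$ are not covered by
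the claim, and each contributes at most $\Lambda n$. So for large $n$ the sum is at most
$C\rho n^{d+1}$, where $C$ depends only on $d$ and $\Lambda$. This remains true for smaller
$\eps$.
\end{proof}

We set $n_{m}:=2^{m}$, $Q_{m}:=\Pol_{n_{m}}/\Pol_{n_{m-1}}$ and
$D_{m}:=\dim Q_{m}\leq(2n_{m})^{d}$ for $m\in\N$. The quotient norms on $Q_{m}$ are again denoted
by $\|\cdot\|_{\eps}$.

\begin{lem}\label{lem:proj}
Let $\delta>0$. If $\eps>0$ is sufficiently small, then for all large $m$ there is a projection
$\pi$ on $Q_{m}$ such that $\operatorname{rank}(1-\pi)\leq\delta n_{m}^{d}$ and
\[
\|\pi q\|_{\eps}\leq e^{\delta n_{m}}\|q\|_{0},\qquad
\|(1-\pi)q\|_{\eps}\leq e^{\delta n_{m}}\|q\|_{\eps},\qquad q\in Q_{m}.
\]
\end{lem}
\begin{proof}
By John's theorem there are Hilbert norms $|\cdot|_{0}$ and $|\cdot|_{\eps}$ on $Q_{m}$ with
\[
D_{m}^{-1/2}\|q\|_{0}\leq|q|_{0}\leq\|q\|_{0}\leq\|q\|_{\eps}\leq|q|_{\eps}
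\leq D_{m}^{1/2}\|q\|_{\eps}.
\]
Choose a basis $(v_{i})$ which is orthonormal for $|\cdot|_{0}$ and orthogonal for
$|\cdot|_{\eps}$, and put $\sigma_{i}:=|v_{i}|_{\eps}\geq1$. Then $\prod_{i}\sigma_{i}^{2}$ is the
quotient of the two Gram determinants of any basis, in particular of the monomial basis. A Gram
determinant is the product of the squared distances of each basis vector from the span of its
predecessors. For $z^{\beta}$ and the norm $\|\cdot\|_{\eps}$ this distance is
$e^{\tau_{\eps}(\beta)}$. Lemma \ref{lem:cheb} with $\eta:=\delta^{2}/4$ therefore gives for small
$\eps$ and large $m$
\[
\sum_{i}\log\sigma_{i}\leq D_{m}\log D_{m}+\tfrac{1}{4}\delta^{2}n_{m}^{d+1}
\leq\tfrac{1}{2}\delta^{2}n_{m}^{d+1}.
\]
So at most $\delta n_{m}^{d}$ of the $\sigma_{i}$ exceed $e^{\delta n_{m}/2}$. Let $\pi$ be the
coordinate projection onto the span of the other $v_{i}$. Then
$|\pi q|_{\eps}\leq e^{\delta n_{m}/2}|q|_{0}$ and $|(1-\pi)q|_{\eps}\leq|q|_{\eps}$, which yields
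the assertion for large $m$.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{thm:series}
Let $E$ have $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$, and let $K\subset\C^{d}$ be compact and
polynomially convex. Then the filtration $(Y_{\eps}(K,E))_{\eps\downarrow0}$ is summable.
\end{thm}
\begin{proof}
(i) First, we reduce to the case that $K$ contains a polydisc of radius $1$. Let $Z$ be a closed
polydisc of radius $1$ such that the first coordinates of $K^{1}$ and of $Z^{1}$ lie in two
disjoint closed discs. By Runge's theorem there are polynomials $\chi_{n}$ in $z_{1}$ which tend
uniformly to $1$ on the first disc and to $0$ on the second. It follows that $K\cup Z$ is
polynomially convex. Moreover, for $\eps\leq1$ the map $u\mapsto\lim_{n}u(\chi_{n}\,\cdot)$ is a
projection of $Y_{\eps}(K\cup Z,E)$ onto $Y_{\eps}(K,E)$. Hence summability for $K\cup Z$ implies
summability for $K$, and we may assume that $Z\subset K$.

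(ii) Put $\delta_{l}:=2^{-l}$. Choose $\eps_{l}\downarrow0$ and $m_{l}\in\N$ such that for
$m\geq m_{l}$ Lemma \ref{lem:proj} holds with $\delta_{l}$, $\eps_{l}$ and
$1+2D_{m}e^{\delta_{l}n_{m}}\leq e^{2\delta_{l}n_{m}}$. It suffices to sum a sequence
$u_{l}\in Y_{\eps_{l}}(K,E)$. In this step we expand its terms.

A functional on $Q_{m}$ is a functional on $\Pol_{n_{m}}$ which vanishes on $\Pol_{n_{m-1}}$, and
the Hahn--Banach theorem extends it to $\Pol$ with the same norm. By Auerbach's lemma there are
thus $q_{m,i}\in Q_{m}$ and functionals $\kappa_{m,i}$ on $\Pol$, $1\leq i\leq D_{m}$, which
vanish on $\Pol_{n_{m-1}}$, such that
\[
\|q_{m,i}\|_{0}=\|\kappa_{m,i}\|_{0}^{\ast}=1\quad\text{and}\quad
q=\sum_{i}\kappa_{m,i}(q)q_{m,i},\quad q\in Q_{m}.
\]
These do not depend on $l$.

Fix $l$ and a Banach disk $B$ such that $u_{l}$ is a bounded operator from
$(\Pol,\|\cdot\|_{\eps_{l}})$ to $E_{B}$. We write $\|\cdot\|$ for the norm of such operators.
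Let $g_{l}\in\A'(K,E)$ be the composition of $u_{l}$ with a $\|\cdot\|_{0}$-continuous projection
onto $\Pol_{n_{m_{l}-1}}$, and set $w_{m_{l}-1}:=u_{l}-g_{l}$. Suppose that $m\geq m_{l}$ and
that a bounded operator $w_{m-1}$ vanishing on $\Pol_{n_{m-1}}$ has been defined. It induces an
operator $w$ on $Q_{m}$ of norm at most $\|w_{m-1}\|$. With $\pi$ from Lemma \ref{lem:proj} we
have on $Q_{m}$
\[
w\pi=\sum_{i\leq D_{m}}x_{l,m,i}\kappa_{m,i},\qquad
w(1-\pi)=\sum_{i\leq\operatorname{rank}(1-\pi)}\xi_{l,m,i}\mu_{l,m,i}.
\]
Here $x_{l,m,i}:=w\pi q_{m,i}$. For the second sum we take an Auerbach basis $(q_{i}')$ of the
range of $1-\pi$ for $\|\cdot\|_{\eps_{l}}$, with coefficient functionals $\phi_{i}$, and set
$\xi_{l,m,i}:=e^{\delta_{l}n_{m}}wq_{i}'$ and
$\mu_{l,m,i}:=e^{-\delta_{l}n_{m}}\phi_{i}\circ(1-\pi)$. After extension to $\Pol$ we have
$\|\mu_{l,m,i}\|_{\eps_{l}}^{\ast}\leq1$. All $x_{l,m,i}$ and $\xi_{l,m,i}$ have norm at most
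$e^{\delta_{l}n_{m}}\|w_{m-1}\|$ in $E_{B}$. The operator
\[
w_{m}:=w_{m-1}-\sum_{i}x_{l,m,i}\kappa_{m,i}-\sum_{i}\xi_{l,m,i}\mu_{l,m,i}
\]
vanishes on $\Pol_{n_{m}}$ and satisfies $\|w_{m}\|\leq e^{2\delta_{l}n_{m}}\|w_{m-1}\|$. As
$\sum_{k<m}n_{k}\leq n_{m}$, there is a constant $C_{l}$ with
\begin{equation}\label{eq:coeff}
x_{l,m,i},\;\xi_{l,m,i}\in C_{l}e^{3\delta_{l}n_{m}}B .
\end{equation}
We have obtained
\[
u_{l}=g_{l}+u_{l}'+u_{l}'',\qquad u_{l}':=\sum_{m\geq m_{l}}\sum_{i}x_{l,m,i}\kappa_{m,i},\qquad
u_{l}'':=\sum_{m\geq m_{l}}\sum_{i}\xi_{l,m,i}\mu_{l,m,i},
\]
where the sums are finite on each polynomial. The series $\sum_{l}g_{l}$ has the sum $0$. It
remains to sum $(u_{l}')$ and $(u_{l}'')$.

(iii) We treat $(u_{l}')$ by $(ML_{0}^{d})$. The exponent family $\alpha_{m,i}:=n_{m}$,
$i\leq D_{m}$, satisfies $N_{\alpha}(t)\leq2^{d+1}t^{d}$. By \eqref{eq:coeff} we have
$x_{l}:=(x_{l,m,i})_{m,i}\in\lambda_{-3\delta_{l}}(\alpha,E)$, where $x_{l,m,i}:=0$ for $m<m_{l}$.
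Hence $(x_{l})$ has a sum for $(\lambda_{t}(\alpha,E))_{t\uparrow0}$ by Lemma \ref{lem:count}. Let
$\Phi(x):=\sum_{m,i}x_{m,i}\kappa_{m,i}$. For given $\eps>0$, \eqref{eq:decay} yields
$\|\kappa_{m,i}\|_{\eps}^{\ast}\leq Ce^{-cn_{m}/2}$, so $\Phi$ maps $\lambda_{-c/4}(\alpha,E)$ into
$Y_{\eps}(K,E)$. Thus $\Phi$ is continuous for the two filtrations, and
$\sum_{l}u_{l}'=\sum_{l}\Phi(x_{l})$ converges.

(iv) Next, we expand $\mu:=\mu_{l,m,i}$ into functionals carried by $K$. We represent $\mu$ by a
measure on $K^{\eps_{l}}$ of total variation at most $1$ and choose a Borel map
$\zeta\colon K^{\eps_{l}}\to K$ with $|z-\zeta(z)|\leq\eps_{l}$. Let $p_{\zeta,k}$ denote the
homogeneous term of degree $k$ in the Taylor expansion of $p$ at $\zeta$, and set
\[
H_{k}(p):=\int p_{\zeta(z),k}(z)\,\mathrm{d}\mu(z).
\]
Then $H_{k}$ vanishes on $\Pol_{k-1}$ and $\mu=\sum_{k\geq0}H_{k}$ on $\Pol$. Cauchy's inequality
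on complex lines gives $\|H_{k}\|_{\eps}^{\ast}\leq(\eps_{l}/\eps)^{k}$ for all $\eps>0$. For
$j=(l,m,i,m')$ with $m'\geq m$ we define
\[
\alpha_{j}:=n_{m'},\qquad\xi_{j}:=\xi_{l,m,i},\qquad
\nu_{j}:=\begin{cases}\sum_{k\leq n_{m}}H_{k}&,\;m'=m,\\
\sum_{n_{m'-1}<k\leq n_{m'}}H_{k}&,\;m'>m.\end{cases}
\]
For $m'=m$ the functional $\nu_{j}$ agrees with $\mu$ on $\Pol_{n_{m}}$. So in both cases
\begin{equation}\label{eq:nu}
\nu_{j}=0\text{ on }\Pol_{\alpha_{j}/2},\qquad\|\nu_{j}\|_{2\eps_{l}}^{\ast}\leq2,\qquad
\|\nu_{j}\|_{\eps}^{\ast}\leq C_{l,\eps}^{\alpha_{j}}\quad(\eps>0),
\end{equation}
with constants $C_{l,\eps}$ independent of $m,i,m'$. Let $J_{l}$ be the set of these $j$ for fixed
$l$. Then $u_{l}''=\sum_{j\in J_{l}}\xi_{j}\nu_{j}$. There are at most $\delta_{l}n_{m}^{d}$ values
of $i$ for each $m$, and hence
\begin{equation}\label{eq:few}
\#\{j\in J_{l}\;|\;\alpha_{j}\leq t\}\leq\delta_{l}t^{d}\sum_{k\geq0}(k+1)2^{-kd}
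\leq4\delta_{l}t^{d}.
\end{equation}

(v) Finally, we treat $(u_{l}'')$ by $(ML_{\infty}^{d})$. Due to \eqref{eq:coeff} and
\eqref{eq:few} we may apply Lemma \ref{lem:rows} with $\eta_{l}:=3\delta_{l}$. It gives
$u_{l}''=A_{l}+B_{l}$ with $A_{l}:=\sum_{j\in J_{l}}a_{j}\nu_{j}$ and
$B_{l}:=\sum_{j\in J_{l}}b_{j}\nu_{j}$. The last estimate in \eqref{eq:nu} and the decay of the
$b_{j}$ imply $B_{l}\in\A'(K,E)$.

Let $\eps>0$ and take $\eps',c,C$ from \eqref{eq:decay}. For all large $l$ we have
$2\eps_{l}\leq\eps'$ and $\theta_{l}\leq c/4$. Then
$\|\nu_{j}\|_{\eps}^{\ast}\leq2Ce^{-c\alpha_{j}/2}$ on $J_{l}$ by \eqref{eq:nu}, and so
\[
\|A_{l}(p)\|_{E_{D}}\leq2^{-l}\,2C\sum_{j\in J_{l}}e^{-c\alpha_{j}/4}\,\|p\|_{\eps}
\leq2^{-l}C'\|p\|_{\eps},
\]
where $C'$ is independent of $l$ by \eqref{eq:few}. Thus $A:=\sum_{l}A_{l}$ converges pointwise in
$E_{D}$, and for large $n$
\[
A-\sum_{l\leq n}u_{l}''=\sum_{l>n}A_{l}-\sum_{l\leq n}B_{l}\in Y_{\eps}(K,E).
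\]
Hence $A$ is a sum of $(u_{l}'')$.
\end{proof}

\section{Construction of the sheaf}\label{sect:sheaf}
In this section we derive the existence of the sheaf from Theorem \ref{thm:series}. We use the
classical fact that for compact $K,K'\subset\R^{d}$ every germ in $\A(K\cap K')$ is the difference
of a germ in $\A(K)$ and a germ in $\A(K')$ (see \cite{Martineau,Schapira}).

\begin{lem}\label{lem:MV}
Let $K,K'\subset\R^{d}$ be compact and $\eps>0$.
\begin{enumerate}
\item[a)] $Y_{\eps}(K\cup K',E)\subset Y_{2\eps}(K,E)+Y_{2\eps}(K',E)$.
\item[b)] There is $\eps'>0$ with
$Y_{\eps'}(K,E)\cap Y_{\eps'}(K',E)\subset Y_{\eps}(K\cap K',E)$.
\end{enumerate}
\end{lem}
\begin{proof}
a) Embed $\Pol$ diagonally into the Hilbert space $L^{2}(K^{2\eps})\oplus L^{2}((K')^{2\eps})$. By
the mean value property, $u\in Y_{\eps}(K\cup K',E)$ is bounded from this subspace into some
$E_{B}$. It extends to a bounded operator $\widetilde{u}$ on the whole Hilbert space, and
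$u(p)=\widetilde{u}(p,0)+\widetilde{u}(0,p)$ is the required decomposition.

b) For $n\in\N$ consider the bounded holomorphic functions on the interior of $(K\cap K')^{\eps}$
which near $K\cap K'$ have the form $f-g$, where $f$ and $g$ are holomorphic and bounded by $n$ on
the interiors of $K^{1/n}$ and $(K')^{1/n}$, respectively. These sets are absolutely convex, they
are closed by Montel's theorem and the identity theorem, and they cover the Banach space of all
bounded holomorphic functions. By Baire's theorem there are $C>0$ and $0<\eps_{1}\leq\eps$ with
the following property. Every polynomial $p$ with $\|p\|_{(K\cap K')^{\eps}}\leq1$ equals $f-g$ on
the interior $W$ of $(K\cap K')^{\eps_{1}}$, where $f$ and $g$ are holomorphic and bounded by $C$
on the interiors of $K^{\eps_{1}}$ and $(K')^{\eps_{1}}$. If $K\cap K'=\emptyset$, we take
$f=g=0$.

Choose $\eps_{2}<\eps_{1}$ with $K^{\eps_{2}}\cap(K')^{\eps_{2}}\subset W$. Then $h:=f$ near
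$K^{\eps_{2}}$ and $h:=p+g$ near $(K')^{\eps_{2}}$ is well-defined. Theorem \ref{thm:BW} gives
$\eps'$, independent of $p$, and a polynomial $q$ with $\|h-q\|_{(K\cup K')^{\eps'}}\leq1$. Hence
$\|q\|_{K^{\eps'}}\leq C+1$ and $\|p-q\|_{(K')^{\eps'}}\leq C+1$, and the claim follows from
$u(p)=u(q)+u(p-q)$.
\end{proof}

\begin{prop}\label{prop:lattice}
Let $E$ have $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$. For compact subsets of $\R^{d}$ the following
holds:
\begin{enumerate}
\item[a)] $\bigcap_{i}\A'(K_{i},E)=\A'(\bigcap_{i}K_{i},E)$ for every non-empty family $(K_{i})$.
\item[b)] $\A'(K\cup K',E)=\A'(K,E)+\A'(K',E)$.
\item[c)] The filtration $(\A'(K_{l},E))_{l\in\N}$ is summable if $(K_{l})$ is decreasing.
\end{enumerate}
\end{prop}
\begin{proof}
a) For finite families this follows from Lemma \ref{lem:MV} b). In general, every neighbourhood of
$\bigcap_{i}K_{i}$ contains the intersection of a finite subfamily.

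b) Let $u\in\A'(K\cup K',E)$. By Lemma \ref{lem:MV} a) we have $u=v_{k}+v_{k}'$ with
$v_{k}\in Y_{1/k}(K,E)$ and $v_{k}'\in Y_{1/k}(K',E)$. By Lemma \ref{lem:MV} b) the differences
$v_{k+1}-v_{k}=v_{k}'-v_{k+1}'$ form a null sequence for
$(Y_{\eps}(K\cap K',E))_{\eps\downarrow0}$. So by Theorem \ref{thm:series} there is $v$ such that,
for every $\eps>0$, we have $v-v_{k}\in Y_{\eps}(K\cap K',E)$ for all large $k$. It follows that
$v\in\A'(K,E)$ and $u-v\in\A'(K',E)$.

c) Let $K:=\bigcap_{l}K_{l}$ and $u_{l}\in\A'(K_{l},E)$. Then $(u_{l})$ is a null sequence for
$(Y_{\eps}(K,E))_{\eps\downarrow0}$ and has a sum $u$ for this filtration. For $k\in\N$, $\eps>0$
and large $n$ we get
\[
u-\sum_{l<k}u_{l}=\Bigl(u-\sum_{l\leq n}u_{l}\Bigr)+\sum_{k\leq l\leq n}u_{l}\in Y_{\eps}(K_{k},E).
\]
Thus \eqref{eq:sum} holds for the filtration $(\A'(K_{l},E))_{l}$.
\end{proof}

\begin{thm}\label{thm:sufficient}
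If $E$ has $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$, then $E$ admits hyperfunctions on $\R^{d}$.
\end{thm}
\begin{proof}
Let $X:=[-1,1]^{d}$. For relatively open $U\subset X$ we set
\[
\mathcal{G}(U):=\A'(X,E)/\A'(X\setminus U,E).
\]
This is a presheaf with surjective restriction maps. By Proposition \ref{prop:lattice} a) a section
which vanishes locally is zero. If $u_{1}$ and $u_{2}$ represent sections on $U_{1}$ and $U_{2}$
which agree on $U_{1}\cap U_{2}$, then $u_{1}-u_{2}=v_{1}-v_{2}$ with
$v_{i}\in\A'(X\setminus U_{i},E)$ by Proposition \ref{prop:lattice} b), and $u_{1}-v_{1}$ glues
them. Since every open cover has a countable subcover, it remains to glue compatible sections
$[u_{l}]$ on an increasing sequence $(U_{l})$. We have $u_{l+1}-u_{l}\in\A'(X\setminus U_{l},E)$.
If $y$ is a sum of these differences according to Proposition \ref{prop:lattice} c), then
$u_{1}+y$ restricts to $[u_{l}]$ on every $U_{l}$.

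Hence $\mathcal{G}$ is a flabby sheaf, and its global sections with support in $K$ are the elements
of $\A'(K,E)$. We restrict $\mathcal{G}$ to $]-1,1[^{d}$ and transport it to $\R^{d}$ by a real
analytic diffeomorphism. The resulting sheaf satisfies (I) and (II).
\end{proof}

\section{Necessity of the conditions}\label{sect:necessity}
In this section we recover $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$ from flabbiness. We would like to
prescribe the coefficients of a polynomial expansion by functionals with small real support. This
is impossible for all coefficients, because the coefficient functionals are not carried by the sets
in question. The following lemma shows that it can be done for a positive proportion of them.

\begin{lem}\label{lem:biorth}
Let $r\in\{0,\infty\}$ and let $(K_{l})$ be a decreasing sequence of compact subsets of $\R^{d}$.
Let $(p_{\beta})_{\beta\in\N_{0}^{d}}$ be polynomials such that $(p_{\beta})_{|\beta|\leq n}$ is a
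basis of $\Pol_{n}$ for every $n$, and let $a_{\beta}$ be the coefficient functionals. Suppose
that:
\begin{enumerate}
\item[a)] For every $t<r$ there are $l\in\N$ and $\eps,C>0$ with
$\|p_{\beta}\|_{K_{l}^{\eps}}\leq Ce^{-t|\beta|}$ for all $\beta$.
\item[b)] For all $l,A\in\N$ there are $t<r$ and $C>0$ with
$|a_{\beta}(f)|\leq Ce^{t|\beta|}\|f\|_{K_{l}}$ for all $\beta$ and all $f\in\Pol_{A|\beta|}$.
\end{enumerate}
If the filtration $(\A'(K_{l},E))_{l}$ is summable, then $E$ has $(ML_{r}^{d})$.
\end{lem}
\begin{proof}
(i) We construct a biorthogonal system. Let $M\geq2$ be an integer and
$I_{m}:=\{\beta\;|\;M^{m}<|\beta|\leq2M^{m}\}$ for $m\in\N$. Then
$c_{1}M^{md}\leq\#I_{m}\leq c_{2}M^{md}$ with $c_{1},c_{2}>0$ depending only on $d$. We fix $M$ so
large that $c_{2}\sum_{k\geq2}(k-1)M^{-kd}\leq c_{1}/2$.

For $l\in\N$ and $\beta\in I_{m}$ we extend the restriction of $a_{\beta}$ to $\Pol_{2M^{m+l}}$ to
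a functional $a_{l,\beta}$ on $\Pol$ with the same norm for $\|\cdot\|_{K_{l}}$. By b) with
$A=2M^{l}$ we have $\|a_{l,\beta}\|_{K_{l}}^{\ast}\leq C_{l}e^{t_{l}'|\beta|}$ for some
$t_{l}'<r$. Let
\[
V_{m}:=\{f\in\operatorname{span}(p_{\beta})_{\beta\in I_{m}}\;|\;a_{l,\gamma}(f)=0
\text{ whenever }\gamma\in I_{m'}\text{ and }m'+l<m\}.
\]
For $m'=m-k$ there are $k-1$ values of $l$. So the number of conditions is at most
$c_{1}M^{md}/2$, and $\dim V_{m}\geq c_{1}M^{md}/2$. Choose a basis
$g_{j}=\sum_{\beta\in I_{m}}c_{j\beta}p_{\beta}$, $j\in J_{m}$, of $V_{m}$ whose coefficient
vectors are orthonormal. We take the $J_{m}$ disjoint, with union $J$, and set for $j\in J_{m}$
\[
\alpha_{j}:=M^{m},\qquad\mu_{l,j}:=\sum_{\beta\in I_{m}}\overline{c_{j\beta}}\,a_{l,\beta}.
\]
We claim that
\begin{equation}\label{eq:biorth}
\mu_{l,j}(g_{j'})=\delta_{jj'},\qquad l\in\N,\;j,j'\in J.
\end{equation}
Let $j\in J_{m}$ and $j'\in J_{m'}$. If $m'\leq m+l$, then $a_{l,\beta}(g_{j'})=a_{\beta}(g_{j'})$
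for $\beta\in I_{m}$, and \eqref{eq:biorth} follows from orthonormality. If $m'>m+l$, then it
follows from the definition of $V_{m'}$.

(ii) The number $N_{\alpha}(t)$ is of the order $t^{d}$, so by Lemma \ref{lem:count} it suffices to
prove $(ML_{r}(\alpha))$. We have $\alpha_{j}\leq|\beta|\leq2\alpha_{j}$ for $j\in J_{m}$ and
$\beta\in I_{m}$, and $\#I_{m}$ grows polynomially in $\alpha_{j}$. Therefore a) holds for $g_{j}$
and $\alpha_{j}$ in place of $p_{\beta}$ and $|\beta|$. This means that $R(u):=(u(g_{j}))_{j\in J}$
is continuous from $(\A'(K_{l},E))_{l}$ to $(\lambda_{t}(\alpha,E))_{t\uparrow r}$. For the same
reasons there are $t_{l}<r$ with
$\sum_{j}e^{-t_{l}\alpha_{j}}\|\mu_{l,j}\|_{K_{l}}^{\ast}<\infty$, and we may assume
$t_{l}\uparrow r$.

Let $x_{l}\in\lambda_{t_{l}}(\alpha,E)$. The series $u_{l}:=\sum_{j}x_{l,j}\mu_{l,j}$ converges
pointwise in some $E_{B}$ and defines an element of $\A'(K_{l},E)$. By \eqref{eq:biorth} we have
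$R(u_{l})=x_{l}$. If $u$ is a sum of $(u_{l})$, then $R(u)$ is a sum of $(x_{l})$.
\end{proof}

Below we use Bernstein's inequality: a polynomial $g$ of one variable of degree at most $n$
satisfies $\sup_{|z|\leq R}|g(z)|\leq(3R)^{n}\|g\|_{[-1,1]}$ for $R\geq1$.

For $r=0$ we need sets on which polynomials lose their size very gradually. We use a Cantor set of
the type introduced by Goncharov \cite{Goncharov}, together with the product basis that belongs to
it (cf.\ \cite{AG}).

\begin{lem}\label{lem:systems}
For $r=\infty$ and for $r=0$ there are sets $K_{l}$ and polynomials $p_{\beta}$ which satisfy a)
and b) of Lemma \ref{lem:biorth}.
\end{lem}
\begin{proof}
(i) For $r=\infty$ we take $K_{l}:=[-1/l,1/l]^{d}$ and $p_{\beta}:=z^{\beta}$. Then a) is clear,
and b) follows from the inequalities of Bernstein and Cauchy, applied in each variable.

(ii) Let $r=0$. We first work in one variable and set
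\[
c_{i}:=2^{i},\quad f_{i}(z):=c_{i}(2z^{2}-1),\quad P_{0}(z):=z,\quad P_{i}:=f_{i}\circ P_{i-1},
\quad Z_{l}:=P_{l}^{-1}([-1,1]).
\]
The complex preimage $f_{i}^{-1}([-1,1])$ is contained in $\{x\in\R\;|\;1/2\leq|x|\leq1\}$. Hence
$(Z_{l})$ is a decreasing sequence of compact subsets of $\R$. For $j=\sum_{i}e_{i}2^{i}$ with
$e_{i}\in\{0,1\}$ we put $p_{j}:=\prod_{i}P_{i}^{e_{i}}$, a polynomial of degree $j$.

On the complex neighbourhood $\{|P_{l}|\leq2\}$ of $Z_{l}$ we have $|P_{i}|\leq2$ for $i\leq l$,
because $|z|>2$ implies $|f_{i}(z)|>2$. For $i>l$ we use
$\log^{+}|P_{i}|\leq2\log^{+}|P_{i-1}|+\log(3c_{i})$. Thus on this neighbourhood
\begin{equation}\label{eq:upper}
|p_{j}|\leq2^{l+1}e^{\eta_{l}j},\qquad
\eta_{l}:=2^{-l}\log2+\sum_{i>l}2^{-i}\log(3c_{i})\to0 .
\end{equation}

(iii) Let $g$ be a polynomial of degree at most $n$ and $j=\sum_{i}e_{i}2^{i}$. Put $g^{(0)}:=g$.
Given $g^{(i)}$, write $g^{(i)}(z)=h_{0}(f_{i+1}(z))+zh_{1}(f_{i+1}(z))$ with polynomials
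$h_{0},h_{1}$, and set $g^{(i+1)}:=h_{e_{i}}$. Explicitly,
\begin{equation}\label{eq:evenodd}
g^{(i+1)}(f_{i+1}(z))=\frac{g^{(i)}(z)+(-1)^{e_{i}}g^{(i)}(-z)}{2z^{e_{i}}}.
\end{equation}
Then $\deg g^{(i)}\leq n/2^{i}$, and for large $i$ the polynomial $g^{(i)}$ is the constant
$a_{j}(g)$. Since $|z|\geq1/2$ on $f_{i}^{-1}([-1,1])$, applying \eqref{eq:evenodd} $l$ times gives
$\|g^{(l)}\|_{[-1,1]}\leq2^{l}\|g\|_{Z_{l}}$. By Bernstein's inequality
\[
\sup_{|z|\leq2}|g^{(l)}(z)|\leq2^{l}6^{n/2^{l}}\|g\|_{Z_{l}}.
\]
Now, let $R_{l}:=2$ and $R_{i+1}:=c_{i+1}(2R_{i}^{2}-1)$ for $i\geq l$. If
$|f_{i+1}(z)|=R_{i+1}$, then $R_{i}^{2}-1\leq|z|^{2}\leq R_{i}^{2}$ and so
$R_{i}/2\leq|z|\leq R_{i}$. By \eqref{eq:evenodd} and the maximum principle
\[
\sup_{|w|\leq R_{i+1}}|g^{(i+1)}(w)|\leq(R_{i}/2)^{-e_{i}}\sup_{|z|\leq R_{i}}|g^{(i)}(z)|.
\]
From $R_{i+1}/2\geq c_{i+1}(R_{i}/2)^{2}$ we get $R_{i}/2\geq c_{l+1}^{2^{i-l-1}}$ for $i>l$. As
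$\sum_{i>l}e_{i}2^{i-l-1}\geq j/2^{l+1}-1$, we conclude that
\begin{equation}\label{eq:lower}
|a_{j}(g)|\leq2^{l}c_{l+1}\,6^{n/2^{l}}c_{l+1}^{-j/2^{l+1}}\|g\|_{Z_{l}}.
\end{equation}

(iv) In $d$ variables we take the cartesian power $K_{l}:=Z_{l}\times\dots\times Z_{l}$ and
$p_{\beta}(z):=\prod_{\nu}p_{\beta_{\nu}}(z_{\nu})$. Then a) follows from \eqref{eq:upper}. Applying
\eqref{eq:lower} in each variable, we obtain for $f\in\Pol_{A|\beta|}$
\[
|a_{\beta}(f)|\leq(2^{l}c_{l+1})^{d}\bigl(6^{dA}c_{l+1}^{-1/2}\bigr)^{|\beta|/2^{l}}\|f\|_{K_{l}}.
\]
For given $A$ and all large $l$ we have $6^{dA}c_{l+1}^{-1/2}<1$. This proves b) for large $l$, and
thus for all $l$ since the sets decrease.
\end{proof}

\begin{thm}\label{thm:necessary}
If $E$ admits hyperfunctions on $\R^{d}$, then $E$ has $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$.
\end{thm}
\begin{proof}
Let $(K_{l})$ be a decreasing sequence of compact sets and $u_{l}\in\A'(K_{l},E)$. By (II) we may
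regard $u_{l}$ as a global section supported in $K_{l}$. The restrictions of $\sum_{l<k}u_{l}$ to
$\R^{d}\setminus K_{k}$ are compatible and define a section on $\R^{d}\setminus\bigcap_{l}K_{l}$.
By (I) it extends to a global section $u$, and $u-\sum_{l<k}u_{l}$ is supported in $K_{k}$ for every
$k$. So $(\A'(K_{l},E))_{l}$ is summable. Lemmas \ref{lem:biorth} and \ref{lem:systems} complete the
proof.
\end{proof}

\section{Characterisation of the spaces which admit hyperfunctions}\label{sect:main}
We now combine the results of the preceding sections.

\begin{thm}\label{thm:main}
Let $E$ be a locally complete $\C$-lcHs and $d\in\N$. Then the following are equivalent:
\begin{enumerate}
\item[a)] $E$ admits hyperfunctions on $\R^{d}$.
\item[b)] $\Delta\colon\Cinf(\Omega,E)\to\Cinf(\Omega,E)$ is surjective for $\Omega=\R^{d+1}$ and
for the open unit ball $\Omega$ of $\R^{d+1}$.
\item[c)] $E$ has $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$.
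\end{enumerate}
\end{thm}
\begin{proof}
This follows from Proposition \ref{prop:poisson} and Theorems \ref{thm:sufficient} and
\ref{thm:necessary}.
\end{proof}

In one variable the two test domains govern all open sets.

\begin{cor}\label{cor:one}
For a locally complete $\C$-lcHs $E$ the following are equivalent:
\begin{enumerate}
\item[a)] $E$ admits hyperfunctions on $\R$.
\item[b)] $\dbar$ is surjective on $\Cinf(\Omega,E)$ for $\Omega=\C$ and for the unit disc
$\Omega$.
\item[c)] $\dbar$ is surjective on $\Cinf(\Omega,E)$ for every open $\Omega\subset\C$.
\item[d)] $E$ is $2$-admissible.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:poisson} show that a) and b) are equivalent and
that d) implies a). If c) holds, then $\partial$ is also surjective on all open sets, by reflection
in the real axis. So d) follows from $\Delta=4\partial\dbar$.

It remains to deduce c) from $(ML_{0}^{1})$ and $(ML_{\infty}^{1})$. We may assume that $\Omega$ is
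connected and contains $0$. The map $w=1/z$ takes $\Omega$ onto the complement in the Riemann sphere
of a compact set $K\subset\C$. This complement is connected, so $K$ is polynomially convex. Let
$G_{\eps}$ be the component of the complement of $K^{\eps}$ which contains $\infty$. The preimages of
the $G_{\eps}$ exhaust $\Omega$ as in Lemma \ref{lem:ML}. If $f\colon G_{\eps}\to E$ is holomorphic
with $f(\infty)=0$, then
\[
u(p):=\frac{1}{2\pi i}\int_{|w|=R}f(w)p(w)\,\mathrm{d}w,\qquad R\text{ large},
\]
defines an element of $Y_{2\eps}(K,E)$, since the circle can be replaced by a cycle in
$G_{\eps}\cap K^{2\eps}$. Conversely, every $u\in Y_{\eps}(K,E)$ arises in this way from
$f(w):=u(1/(w-\cdot))$, which is defined on $G_{\eps}$ by Runge's theorem. Up to the constant
functions, the filtration in Lemma \ref{lem:ML} therefore has the same topology as
$(Y_{\eps}(K,E))_{\eps\downarrow0}$. It is summable by Theorem \ref{thm:series}.
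\end{proof}

\begin{rem}
Condition c) is the clause which is added to admissibility in the definition of strict admissibility
in \cite{K1,K2}. A flabby sheaf of $E$-valued Fourier hyperfunctions in the sense of \cite{K2}
restricts to a sheaf on $\R$ with (I) and (II). Hence this clause is necessary for such a theory for
every sequentially complete $E$, and it only has to be checked on two domains.
\end{rem}

\section{Dependence on the dimension}\label{sect:dimension}
By Theorem \ref{thm:main} and Lemma \ref{lem:count}, a space which admits hyperfunctions on $\R^{d}$
admits them in all lower dimensions. In this section we show that it need not admit them in any
higher dimension. We enlarge a space by adjoining the missing sums again and again. This is the
small object argument, in the form which Eklof and Trlifaj \cite{ET} used for modules.

Fix $s>0$ and $r\in\{0,\infty\}$. Let $\alpha_{j}:=j^{1/s}$, and let $t_{k}:=k$ if $r=\infty$ and
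$t_{k}:=-1/k$ if $r=0$. We consider the Banach spaces
\[
X_{k}:=\Bigl\{v\in\C^{\N}\;\Big|\;\|v\|_{k}:=\sum_{j}|v_{j}|e^{-t_{k}\alpha_{j}}<\infty\Bigr\}
\]
and their inductive limit $X$. The inclusions $X_{k}\to X_{k+1}$ are compact. So $X$ is complete,
and each of its bounded sets is bounded in some $X_{k}$. For complete $F$ we identify $L(X_{k},F)$
with $\lambda_{t_{k}}(\alpha,F)$ by evaluation on the unit vectors.

\begin{lem}\label{lem:step}
Let $F$ be a complete $\C$-lcHs. There are a complete $\C$-lcHs $F^{+}$ which contains $F$ as a
topological subspace, a set $I$, and continuous linear maps $\rho\colon F^{+}\to\bigoplus_{i\in I}X$
and $S_{i,k}\colon X_{k}\to F^{+}$, $i\in I$, $k\in\N$, such that:
\begin{enumerate}
\item[a)] $\ker\rho=F$, and $\rho\circ S_{i,k}$ is the inclusion of $X_{k}$ into the $i$th summand.
\item[b)] Every sequence $x_{l}\in\lambda_{t_{l}}(\alpha,F)$ has a sum for the filtration
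$(\lambda_{t_{k}}(\alpha,F^{+}))_{k}$.
\end{enumerate}
\end{lem}
\begin{proof}
We regard $F$ as a closed subspace of a product $G$ of Banach spaces, with quotient map
$q\colon G\to G/F$. Let $I$ be the set of all sequences $i=(x_{l})$ as in b). By Lemma
\ref{lem:count} b) each of them has a sum $y_{i}$ with values in $G$. Then
$y_{i,k}:=y_{i}-\sum_{l<k}x_{l}\in L(X_{k},G)$. The maps $q\circ y_{i,k}$ are compatible and define
$T_{i}\in L(X,G/F)$. We set
\[
F^{+}:=\Bigl\{(g,(v_{i}))\in G\times\bigoplus_{i\in I}X\;\Big|\;q(g)=\sum_{i}T_{i}v_{i}\Bigr\}.
\]
This is a closed subspace of a complete space, and it contains $F=F\times\{0\}$. Let $\rho$ be the
second projection. Let $S_{i,k}$ have $y_{i,k}$ as its first component and the inclusion into the
$i$th summand as its second. Then a) holds, and b) follows from $S_{i,1}-\sum_{l<k}x_{l}=S_{i,k}$.
\end{proof}

\begin{thm}\label{thm:examples}
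Let $s>0$.
\begin{enumerate}
\item[a)] There is a quasi-complete $\C$-lcHs which has $(ML_{\infty}^{s})$ but not $(ML_{0}^{s})$.
\item[b)] There is a quasi-complete $\C$-lcHs which has $(ML_{0}^{s})$ but does not have
$(ML_{\infty}^{s'})$ for any $s'>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We take $r=\infty$ for a) and $r=0$ for b). Let $E_{0}:=\bigoplus_{l\in\N}\ell^{\infty}$ and
$E_{\xi+1}:=E_{\xi}^{+}$ for countable ordinals $\xi$. For a limit ordinal $\xi\leq\omega_{1}$ let
$E_{\xi}$ be the locally convex inductive limit of its predecessors. If $\xi$ is countable, this is
a strict inductive limit of a sequence of complete spaces. Thus it is complete, it induces the given
topologies, and each of its bounded sets lies in a step (see \cite[II.6.4--6.6]{Schaefer}).

Put $E:=E_{\omega_{1}}$. A continuous seminorm on $E_{\xi}$ extends to a continuous seminorm on $E$
by transfinite induction. So $E$ is Hausdorff and every $E_{\xi}$ is a topological subspace. Each
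bounded set of $E$ lies in some $E_{\xi}$ with $\xi<\omega_{1}$. Otherwise it would contain points
$x_{n}\in E_{\xi_{n+1}}\setminus E_{\xi_{n}}$ for an increasing sequence $(\xi_{n})$, which is
impossible in $E_{\sup\xi_{n}}$. Hence $E$ is quasi-complete. Any sequence
$x_{l}\in\lambda_{t_{l}}(\alpha,E)$ has all its coordinates in one $E_{\xi}$, and thus it has a sum
with values in $E_{\xi+1}$. So $E$ has $(ML_{r}^{s})$.

By the Hahn--Banach theorem the projection of $E_{0}$ onto its $l$th summand extends to a continuous
linear map $\pi_{l}\colon E\to\ell^{\infty}$.

(ii) Let $r=\infty$. For $W\subset\ell^{\infty}$ let $d_{n}(W)$ be the Kolmogorov width, i.e.\ the
infimum of $\sup_{w\in W}\operatorname{dist}(w,V)$ over the subspaces $V$ of dimension at most $n$.
We claim that for every bounded $B\subset E_{\xi}$ and every $M>0$ there is $l_{0}$ such that
\begin{equation}\label{eq:width}
d_{n}(\pi_{l}(B))=O(e^{-M\alpha_{n}})\quad(n\to\infty)\qquad\text{for each }l\geq l_{0}.
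\end{equation}
For $\xi=0$ we have $\pi_{l}(B)\subset\{0\}$ for large $l$, and limit ordinals are covered by (i).
Let $B\subset E_{\xi}^{+}$ be bounded. There are a finite set $I_{0}$, an index $k$ and a bounded set
$B_{0}\subset X_{k}$ such that $\rho(B)\subset\bigoplus_{i\in I_{0}}B_{0}$. Put $N:=\#I_{0}+1$ and
$M':=(2N)^{1/s}M$, and choose $k'\geq k+M'$. By Lemma \ref{lem:step} a)
\[
B\subset B'+\sum_{i\in I_{0}}S_{i,k'}(B_{0})
\]
with a bounded set $B'\subset E_{\xi}$. Truncating the elements of $B_{0}$ after $n$ coordinates
gives $d_{n}(\pi_{l}S_{i,k'}(B_{0}))=O(e^{-M'\alpha_{n}})$ for all $l$. By the induction hypothesis
the same bound holds for $\pi_{l}(B')$ if $l$ is large. Now, $d_{n}$ of a sum of $N$ sets is at most
the sum of their widths $d_{\lfloor n/N\rfloor}$, and
$\alpha_{\lfloor n/N\rfloor}\geq(2N)^{-1/s}\alpha_{n}$ for $n\geq N$. This proves \eqref{eq:width}.

Let $x_{l,j}$ be $e^{\alpha_{j}/l}$ times the unit vector $e_{j}$ of the $l$th summand of $E_{0}$, so
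that $x_{l}\in\lambda_{-1/l}(\alpha,E)$. Suppose that $(x_{l})$ has a sum $y$. By \eqref{eq:sum} we
have $y_{j}\in e^{\alpha_{j}}B$ for an absolutely convex bounded set $B$. Fix $l$ such that
\eqref{eq:width} holds with $M:=3^{1/s}+1$. Applying $\pi_{l}$ to
$y-\sum_{k\leq l}x_{k}\in\lambda_{-1/(l+1)}(\alpha,E)$, we get
\[
\|e_{j}-e^{-\alpha_{j}/l}\pi_{l}(y_{j})\|_{\infty}=O\bigl(e^{-\alpha_{j}/(l(l+1))}\bigr).
\]
For $n<j\leq2n+1$ we have $\alpha_{j}\leq3^{1/s}\alpha_{n}$. So these $n+1$ unit vectors lie within
$O(e^{-\alpha_{n}/(l(l+1))})=o(1/n)$ of a single subspace of dimension at most $n$. This is
impossible for large $n$, since a strictly diagonally dominant matrix is invertible. Hence $E$ does
not have $(ML_{0}^{s})$.

(iii) Let $r=0$ and $\alpha_{j}':=j^{1/s'}$. Let $x_{l,j}$ be $e^{-l\alpha_{j}'}$ times the first
unit vector of the $l$th summand of $E_{0}$, so that $x_{l}\in\lambda_{l}(\alpha',E)$. Suppose that
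$(x_{l})$ has a sum for $(\lambda_{t}(\alpha',E))_{t\uparrow\infty}$. The coordinates of a sum form a
bounded set. Let $\xi$ be the least ordinal such that some sum $y$ has its coordinates in $E_{\xi}$.
Then $\xi$ is not a limit ordinal. Also $\xi\neq0$, for otherwise $\pi_{l}(y_{j})=0$ for some $l$ and
all $j$, which contradicts \eqref{eq:sum} with $k=l+1$.

Thus $E_{\xi}=F^{+}$ with $F=E_{\xi-1}$. Since $\rho$ vanishes on $E_{0}$, the sequence
$(e^{t\alpha_{j}'}\rho(y_{j}))_{j}$ is bounded for every $t$. In particular, $(\rho(y_{j}))_{j}$ is
bounded in $\bigoplus_{i\in I_{0}}X_{k}$ for some $k$ and some finite $I_{0}$. The inclusion
$X\to\ell^{1}$ is continuous, and $\|v\|_{2k}^{2}\leq\|v\|_{k}\|v\|_{\ell^{1}}$ by the
Cauchy--Schwarz inequality. Therefore $(e^{t\alpha_{j}'}\rho(y_{j}))_{j}$ is bounded in
$\bigoplus_{i\in I_{0}}X_{2k}$ for every $t$. Applying the maps $S_{i,2k}$, we obtain
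$y'\in\bigcap_{t}\lambda_{t}(\alpha',F^{+})$ with $\rho(y_{j}')=\rho(y_{j})$ for all $j$. Then
$y-y'$ is a sum with coordinates in $F$, contrary to the choice of $\xi$.
\end{proof}

\begin{cor}\label{cor:hierarchy}
Let $d\in\N$.
\begin{enumerate}
\item[a)] There is a quasi-complete $\C$-lcHs which admits hyperfunctions on $\R^{d}$ but not on
$\R^{d+1}$.
\item[b)] Neither of the two domains in Theorem \ref{thm:main} b) can be omitted.
\item[c)] There is a quasi-complete $\C$-lcHs which is $2$-admissible but not $3$-admissible.
\end{enumerate}
\end{cor}
\begin{proof}
The space in Theorem \ref{thm:examples} a) with $s=d+1$ has $(ML_{0}^{d})$ and $(ML_{\infty}^{d})$ by
Corollary \ref{cor:lower}, but it fails $(ML_{0}^{d+1})$. So a) follows from Theorem \ref{thm:main}.
For $d=1$ this space also proves c), by Corollary \ref{cor:one}. Part b) follows from Theorem
\ref{thm:examples} with $s=d$ and Proposition \ref{prop:poisson}.
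\end{proof}

\section{Spaces with a fundamental bounded resolution}\label{sect:resolution}
In this short section we show that the phenomena of Section \ref{sect:dimension} do not occur for the
common spaces of analysis.

\begin{defn}[{\cite{FGK}}]
A \emph{fundamental bounded resolution} of $E$ is a family $(A_{\sigma})_{\sigma\in\N^{\N}}$ of
bounded sets such that $A_{\sigma}\subset A_{\tau}$ for $\sigma\leq\tau$ and every bounded set is
contained in some $A_{\sigma}$.
\end{defn}

Metrisable spaces and spaces with a fundamental sequence of bounded sets have such a resolution. The
property passes to subspaces, countable products and regular countable inductive limits. So it holds
for all Fr\'echet spaces, DF-spaces, PLS-spaces and regular LF-spaces. By a theorem of Valdivia it
holds for every locally complete quasi-(LB)-space (see \cite{Valdivia,FGK}).

\begin{thm}\label{thm:collapse}
Let $E$ be a locally complete $\C$-lcHs with a fundamental bounded resolution. Then the following are
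equivalent:
\begin{enumerate}
\item[a)] $E$ admits hyperfunctions on $\R^{d}$ for some $d\in\N$.
\item[b)] $E$ admits hyperfunctions on $\R^{d}$ for every $d\in\N$.
\item[c)] $\dbar\colon\Cinf(\C,E)\to\Cinf(\C,E)$ is surjective.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:count}, a) implies $(ML_{\infty}^{1})$, which is
equivalent to c). In view of Corollary \ref{cor:lower} and Theorem \ref{thm:main} it suffices to show
that $(ML_{\infty}^{1})$ implies $(ML_{\infty}(\alpha))$ for every exponent family
$\alpha=(\alpha_{j})_{j\in\N}$. Rounding up does not change the spaces $\lambda_{t}(\alpha,E)$, so we
may assume $\alpha_{j}\in\N$. Let $x_{l,j}=e^{-l\alpha_{j}}\xi_{l,j}$, where $\xi_{l,j}$ lies in a
bounded set $B_{l}$ for all $j$.

We identify $\N^{\N}$ with $(\N^{\N})^{\N}$. Then each $\sigma$ determines a sequence
$(A_{\sigma,k})_{k}$ of bounded sets which increases with $\sigma$, and every sequence of bounded
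sets is termwise contained in one of these. For $\xi\in\prod_{l}B_{l}$ and $m\in\N$ we say that
$\sigma$ \emph{solves} $(\xi,m)$ if there is $y\in E$ with
\[
y-\sum_{l<k}e^{-lm}\xi_{l}\in e^{-km}A_{\sigma,k}\quad\text{for all }k\in\N .
\]
By $(ML_{\infty}^{1})$, for every sequence $(\xi^{m})_{m\in\N}$ in $\prod_{l}B_{l}$ a single $\sigma$
solves all pairs $(\xi^{m},m)$. In particular, each pair is solved by some $\sigma$.

Call a finite sequence $\omega$ of natural numbers \emph{bad} if for infinitely many $m$ there is
$\xi$ such that no extension of $\omega$ solves $(\xi,m)$. There are only countably many finite
sequences. Hence we can assign to the bad sequences $\omega$ distinct numbers $m(\omega)$ and elements
$\xi^{m(\omega)}$ such that no extension of $\omega$ solves $(\xi^{m(\omega)},m(\omega))$. We choose
the remaining $\xi^{m}$ arbitrarily and take $\sigma$ which solves all $(\xi^{m},m)$. Then no initial
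segment of $\sigma$ is bad.

Since $\alpha_{j}\to\infty$, it follows that for each $n$ all but finitely many of the pairs
$((\xi_{l,j})_{l},\alpha_{j})$ are solved by an extension of $(\sigma(1),\dots,\sigma(n))$. So we can
choose $\sigma_{j}$ solving the $j$th pair such that $\sigma_{j}\to\sigma$ coordinatewise. The
coordinatewise supremum of the $\sigma_{j}$ is finite and solves all these pairs. By \eqref{eq:sum}
the corresponding vectors $y_{j}$ form a sum of $(x_{l})$.
\end{proof}

\begin{rem}
We leave two questions open. For $d\geq2$ we do not know whether the conditions of Theorem
\ref{thm:main} imply $(d+1)$-admissibility, as they do for $d=1$. We also do not know whether the
quasi-complete spaces in Theorem \ref{thm:examples} can be chosen complete.
\end{rem}

\end{document}
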